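\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Xtil}{\widetilde{X}}
\newcommand{\Ttil}{\widetilde{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

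\title{Coefficientwise Hankel-total positivity of the\\
Schett polynomials in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deb and Sokal showed that the even and odd Schett polynomials in three
variables form coefficientwise Hankel-totally positive sequences.
We extend their theorem to any number of variables, to Schett symmetric
functions, to Schett operators of higher degree, and to Schett polynomials
with cycle-counting. All these results follow from the coefficientwise total
positivity of the matrix of one first-order differential operator, which we
prove using the Cayley identity and positive semidefinite operators on tensor space.
\end{abstract}

\section{Introduction}

The Schett polynomials arose in work of Schett \cite{Schett} and Dumont
\cite{Dumont79,Dumont81} on the Taylor coefficients of the Jacobian elliptic
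functions. Their definition makes sense in any number of variables
\cite[section~4]{DS}. For $m\ge 1$, the \defn{Schett polynomials in $m+1$ variables} are
\begin{equation}\label{eq.schett}
 X_n^{[m+1]} \;=\; \cD^n x_0 ,
 \qquad\text{where}\qquad
 \cD \;=\; \sum_{i=0}^m \Bigl(\prod_{j\ne i} x_j\Bigr)\frac{\partial}{\partial x_i} .
\end{equation}
The classical case is $m=2$. We also write $x=x_0$ and $y_i=x_i$ for $i\ge1$.
Dividing $X_n^{[m+1]}$ by $x$ when $n$ is even, and by $y_1\cdots y_m$ when $n$
is odd, leaves a polynomial in $x^2,y_1^2,\dots,y_m^2$, the
\defn{reduced Schett polynomial} $\Xhat_n^{[m+1]}$.

\subsection{Hankel-total positivity}

A matrix of real polynomials is \defn{coefficientwise totally positive} if no
minor has a negative coefficient. A sequence $(f_n)_{n\ge0}$ is
\defn{coefficientwise Hankel-totally positive} if the matrix
$(f_{i+j})_{i,j\ge0}$ has this property. Such a sequence becomes a Stieltjes
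moment sequence whenever its variables are given nonnegative values.
The property is unaffected if $f_n$ is multiplied by a fixed monomial, or by
$c^n$ with $c>0$. In particular, it does not matter whether we use reduced or
unreduced polynomials.

Deb and Sokal \cite[Theorem~1.1]{DS} proved that for $m=2$ the even and odd
subsequences of \eqref{eq.schett} are coefficientwise Hankel-totally positive.
They left three related problems open \cite[section~4]{DS}.
For general $m$ and $x=0$ they had a production matrix, whose total positivity
they conjectured. For general $m$ and $x\neq0$ they had no production matrix.
For $m=2$ with a weight per cycle they had totally positive matrices, but no
proof that these generate the right polynomials. We treat all three problems here,
and we know of no earlier solution to any of them.\footnote{The recent
criterion of Zhu \cite{Zhu} gives coefficientwise positivity in the parameters
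$y_i$ of a generating function $\exp\sum_i y_iK_i(t)$. The series $K_i$ there have
numerical coefficients, so it does not give the joint positivity considered here.}

Our main result removes the restriction on the number of variables:

\begin{theorem}[Schett polynomials in any number of variables]\label{thm.schett}
Let $m\ge1$. Then each of the sequences $(X^{[m+1]}_{2n})_{n\ge0}$ and
$(X^{[m+1]}_{2n+1})_{n\ge0}$ is coefficientwise Hankel-totally positive in
$x,y_1,\dots,y_m$.
\end{theorem}

We can also change the exponents in the operator and the monomial on which it acts.
For integers $p_0,\dots,p_m\ge2$, put
\begin{equation}\label{eq.Dp}
 \cD_\bp \;=\; \sum_{i=0}^m \Bigl(\prod_{j\ne i} x_j^{\,p_j-1}\Bigr)
 \frac{\partial}{\partial x_i} .
\end{equation}
When $m=1$, the polynomials $\cD_\bp^n x_0$ are the generalised hyperbolic
polynomials, whose combinatorics and real zeros were studied by Deb \cite{Deb}.
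The case $\bp=(3,3)$ belongs to the Dixonian elliptic functions \cite{CF}.
The next theorem determines exactly which initial monomials
$\bx^\alpha=x_0^{\alpha_0}\cdots x_m^{\alpha_m}$ are allowed.

\begin{theorem}[Schett operators of higher degree]\label{thm.higher}
Let $m\ge1$ and $\ell=\lcm(p_0,\dots,p_m)$. For a monomial $\bx^\alpha$, the
following conditions are equivalent:
\begin{itemize}
\item[(a)] $\alpha_i<p_i$ for every $i$.
\item[(b)] For every $s\ge0$, the sequence $(\cD_\bp^{\ell n+s}\bx^\alpha)_{n\ge0}$
 is coefficientwise Hankel-totally positive in $x_0,\dots,x_m$.
\item[(c)] The polynomial
 $\bx^\alpha\cdot\cD_\bp^{2\ell}\bx^\alpha-(\cD_\bp^{\ell}\bx^\alpha)^2$
 has nonnegative coefficients.
\end{itemize}
\end{theorem}

\noindent
Theorem~\ref{thm.schett} is the case $\bp=(2,\dots,2)$, $\alpha=(1,0,\dots,0)$.

Our third result concerns permutations. An index $j$ is a \emph{cycle peak} of
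$\sigma\in\Sym_n$ if $\sigma^{-1}(j)<j>\sigma(j)$, and a \emph{cycle valley} if
$\sigma^{-1}(j)>j<\sigma(j)$. We call the other indices \emph{neutral}; they are the
cycle double rises, cycle double falls and fixed points. Define
\begin{equation}\label{eq.Cn}
 C_n \;=\; \sum_{\sigma\in\Sym_n} z^{\#\{\text{neutral indices}\}}
 \prod_{j\text{ a cycle peak}} u_j \;
 \prod_{j\text{ least in its cycle}} \lambda_j .
\end{equation}
Let $D_n(x,y,z,\lambda)$ be the specialization in which $\lambda_j=\lambda$ for
all $j$, while $u_j=x^2$ for odd $j$ and $u_j=y^2$ for even $j$.
Dumont \cite{Dumont79} proved that $D_n(x,y,z,1)$ is $X_n^{[3]}(x,y,z)$ divided
by $x$ (for $n$ even) or by $y$ (for $n$ odd). Up to the same factors, the
$D_n(x,y,z,\lambda)$ are the \defn{Schett polynomials with cycle-counting} of \cite{DS}.

\begin{theorem}[Schett polynomials with cycle-counting]\label{thm.cycles}
Let $\ell\ge2$ be even, and impose $u_{j+\ell}=u_j$ and
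$\lambda_{j+\ell}=\lambda_j$ in \eqref{eq.Cn}. Then, for every $s\ge0$, the sequence
$(C_{\ell n+s})_{n\ge0}$ is coefficientwise Hankel-totally positive in
$z,u_1,\dots,u_\ell,\lambda_1,\dots,\lambda_\ell$.
In particular, $(D_{2n})_{n\ge0}$ and $(D_{2n+1})_{n\ge0}$ are coefficientwise
Hankel-totally positive in $x,y,z,\lambda$.
\end{theorem}

\subsection{Step operators and production matrices}

As in \cite{DS}, we work with production matrices. A row-finite or column-finite
matrix $P=(p_{nk})_{n,k\ge0}$ is the \defn{production matrix} of its
\defn{output matrix} $\cO(P)$, whose entries are $\cO(P)_{nk}=(P^n)_{0k}$.
We need one general fact \cite[Theorem~9.4]{PSZ}: if $P$ is coefficientwise
totally positive, then so is $\cO(P)$.

All our production matrices come from one construction. Take indeterminates
$v_i,a_i,\gamma_i$ for $1\le i\le d$, and set
\begin{equation}\label{eq.A}
 V(w)=\prod_{i=1}^d (v_i+a_iw),\qquad
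 W(w)=\sum_{i=1}^d \gamma_i a_i\prod_{j\ne i}(v_j+a_jw),\qquad
 \cA=V(w)\frac{d}{dw}+W(w).
\end{equation}
Write $V_j=[w^j]V$ and $W_j=[w^j]W$. The matrix of $\cA$ in the monomial basis is
the banded matrix $P=(p_{nk})_{n,k\ge0}$ given by
\begin{equation}\label{eq.P}
 p_{nk}\;=\;[w^k]\,\cA w^n\;=\;nV_{k-n+1}+W_{k-n}.
\end{equation}

Now let $\bu=(u_0,\dots,u_m)$ and $\blam$ be two disjoint families of indeterminates,
and let $\delta=\sum_i\partial/\partial u_i$. A \defn{step operator} is an
operator on $\mathbb{R}[\bu,\blam]$ of the form
\begin{equation}\label{eq.step}
 \cE_{S,\gamma}\;=\;\Bigl(\prod_{i\in S}u_i\Bigr)
 \Bigl(\delta+\sum_{i\in S}\frac{\gamma_i}{u_i}\Bigr),
\end{equation}
where $S\subseteq\{0,\dots,m\}$ and each weight $\gamma_i$ is a polynomial in
$\blam$ with nonnegative coefficients. By its \emph{matrix} we mean
\eqref{eq.P}, with the linear factors indexed by $S$ and with $v_i=u_i$, $a_i=1$.
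We shall prove two propositions about these matrices.

\begin{proposition}[Production matrices for step operators]\label{prop.prod}
Let $\cE_1,\cE_2,\dots$ be step operators with matrices $P_1,P_2,\dots$, and let
$f_n=\cE_n\cdots\cE_1\,1$. Then
\[
 (P_1\cdots P_n)_{0k}\;=\;\delta^kf_n/k! \qquad (n,k\ge0).
\]
In particular, if $\cE_{n+\ell}=\cE_n$ for all $n$, then the zeroth column of
$\cO(P_1\cdots P_\ell)$ is $(f_{\ell n})_{n\ge0}$.
\end{proposition}

\begin{proposition}[Total positivity of the matrix of $\cA$]\label{prop.TP}
For every $d\ge0$, the matrix \eqref{eq.P} is coefficientwise totally positive,
jointly in all the indeterminates $v_i,a_i,\gamma_i$.
\end{proposition}

Proposition~\ref{prop.TP} is the main new ingredient. The proof in \cite{DS}
rests on a tridiagonal matrix, which corresponds to $d=2$, and handles it by a theorem
of Deb, Dyachenko, P\'etr\'eolle and Sokal \cite{DDPS} on quadridiagonal matrices.
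Our argument is of a different kind and does not depend on the bandwidth.
Together, the two propositions give:

\begin{theorem}[Periodic products of step operators]\label{thm.master}
Let $\cE_1,\cE_2,\dots$ be step operators with $\cE_{n+\ell}=\cE_n$ for all $n$,
and let $f_n=\cE_n\cdots\cE_1\,1$. Then, for every $s\ge0$, the sequence
$(f_{\ell n+s})_{n\ge0}$ is coefficientwise Hankel-totally positive in $\bu,\blam$.
\end{theorem}

\noindent
The positivity assertions in Theorems~\ref{thm.schett}--\ref{thm.cycles} are
special cases of this one.

\subsection{Explicit matrices and Schett symmetric functions}

For the two families considered in \cite{DS}, the matrices are easy to write down.
Let $e_j$ be the $j$th elementary symmetric polynomial, with $e_j=0$ for $j<0$.
Matrix entries that are not listed are zero.

\begin{proposition}[Production matrices for the Schett polynomials]\label{prop.explicit}
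\leavevmode
\begin{itemize}
\item[(a)] Define $L$ and $T$ by
\begin{equation}\label{eq.LT}
 L_{nn}=2n+1,\qquad L_{n,n-1}=2nx^2,\qquad
 T_{nk}=(n+k+1)\,e_{m+n-k-1}(y_1^2,\dots,y_m^2).
\end{equation}
Then $\Xhat^{[m+1]}_{2n}=\cO(LT)_{n0}$ and $\Xhat^{[m+1]}_{2n+1}=\cO(TL)_{n0}$.
\item[(b)] Define $L'$ and $T'$ by
\begin{gather*}
 L'_{nn}=2n+\lambda,\qquad L'_{n,n-1}=2nx^2,\\
 T'_{n,n+1}=2n+1+\lambda,\qquad
 T'_{nn}=(2n+1)y^2+(2n+\lambda)z^2,\qquad T'_{n,n-1}=2ny^2z^2 .
\end{gather*}
Then $D_{2n}=\cO(L'T')_{n0}$ and $D_{2n+1}=\lambda z\,\cO(T'L')_{n0}$.
\end{itemize}
Each of $L,T,L',T'$ is twice a matrix of a step operator.
\end{proposition}

When $m=2$, conjugating $LT$ by $\diag((2n)!)$ and $TL$ by $\diag((2n+1)!)$
recovers the two matrices of \cite[Proposition~1.2]{DS}, and the factorized form
corresponds to \cite[Proposition~3.1]{DS}. For $m\ge3$ the products have two
subdiagonals and $m-1$ superdiagonals, so they are no longer Hessenberg.

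Following \cite[section~4]{DS}, we can let $m\to\infty$ after inverting the
variables. If $a_i=y_i^{-2}$, then $T=(y_1\cdots y_m)^2\,\Ttil$, where
\begin{equation}\label{eq.Ttil}
 \Ttil_{nk}\;=\;(n+k+1)\,e_{k-n+1}(\ba).
\end{equation}
This formula defines a column-finite matrix even for infinitely many variables
$\ba=(a_1,a_2,\dots)$. We define the \defn{Schett symmetric functions} by
$\Xtil_{2n}=\cO(L\Ttil)_{n0}$ and $\Xtil_{2n+1}=\cO(\Ttil L)_{n0}$.
At $x=0$ the matrix $L$ is diagonal. Transposing $\Ttil L$ and conjugating by
$\diag((2n)!)$ then gives a unit-lower-Hessenberg production matrix for the
same sequence:
\begin{equation}\label{eq.Q}
 Q_{nk}\;=\;\frac{(2n+1)!}{(2k)!}\,(n+k+1)\,e_{n-k+1}(\ba).
\end{equation}

\begin{corollary}[Schett symmetric functions]\label{cor.sym}
\leavevmode
\begin{itemize}
\item[(a)] The matrices $L\Ttil$, $\Ttil L$ and $Q$ are coefficientwise totally
 positive in $x,\ba$.
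\item[(b)] The sequences $(\Xtil_{2n})_{n\ge0}$ and $(\Xtil_{2n+1})_{n\ge0}$ are
 coefficientwise Hankel-totally positive in $x,\ba$.
\end{itemize}
\end{corollary}

\noindent
The assertion about $Q$ is the conjecture in \cite[section~4, Remark~1]{DS}.\footnote{The
matrix in that conjecture is described, but not displayed, in \cite{DS}. We identify
it with \eqref{eq.Q} because this is the production matrix that
\cite[Theorem~2.1(b)]{DS} assigns to the exponential Riordan array with $F=1$ and
$G'=\prod_i(1+a_iG^2)^{1/2}$, which is the many-variable form of
\cite[Proposition~1.5]{DS} at $x=0$. Our $a_i$ are the squares of the variables used there.}

\section{Proof of Propositions~\ref{prop.prod} and \ref{prop.explicit}}

The idea is to translate all the variables $u_i$ by the same amount $w$.
This turns a step operator into an ordinary differential operator in $w$.

\begin{proof}[Proof of Proposition~\ref{prop.prod}]
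For $f\in\mathbb{R}[\bu,\blam]$, let
\[
 \tau f\;=\;f(u_0+w,\dots,u_m+w;\blam)\;=\;\sum_{k\ge0}\frac{\delta^kf}{k!}\,w^k .
\]
The map $\tau$ is a ring homomorphism that fixes the weights, and
$\tau(\delta f)=\frac{d}{dw}\tau f$. Hence $\tau(\cE_{S,\gamma}f)=\cA(\tau f)$,
where $\cA$ is \eqref{eq.A} with the linear factors $u_i+w$, $i\in S$.
The operator $\cA$ is linear over $\mathbb{R}[\bu,\blam]$. So the row vector of
coefficients of $\tau f_n$ is that of $\tau f_{n-1}$ multiplied on the right by
$P_n$. For $\tau f_0=1$ this vector is $(1,0,0,\dots)$, and the result follows.
\end{proof}

We next express our two general families in terms of step operators.

\begin{lemma}\label{lem.Dp}
Put $u_i=x_i^{p_i}/p_i$. Suppose that $0\le\beta_i<p_i$ for all $i$. Let
$S=\{i:\beta_i>0\}$ and $\gamma_i=\beta_i/p_i$, and let $\beta'_i$ be the least
nonnegative residue of $\beta_i-1$ modulo $p_i$. Then, for every polynomial $f(\bu)$,
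\begin{equation}\label{eq.Dpstep}
 \cD_\bp(\bx^\beta f)\;=\;\Bigl(\prod_{i\in S}p_i\Bigr)\,\bx^{\beta'}\,\cE_{S,\gamma}f .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\prod_j x_j^{p_j-1}$. The derivation $\cD_\bp$ satisfies $\cD_\bp u_i=M$ and
$\cD_\bp x_i=Mx_i/(p_iu_i)$. Therefore
\[
 \cD_\bp(\bx^\beta f)=M\bx^\beta\Bigl(\delta+\sum_{i\in S}\frac{\gamma_i}{u_i}\Bigr)f .
\]
The exponent of $x_i$ in $M\bx^\beta$ is $\beta'_i+p_i$ for $i\in S$, and
$\beta'_i$ for $i\notin S$. Thus $M\bx^\beta=\bx^{\beta'}\prod_{i\in S}p_iu_i$.
\end{proof}

\begin{lemma}\label{lem.perm}
In the setting of Theorem~\ref{thm.cycles}, put $u_0=z^2$ and
$\bu=(u_0,\dots,u_\ell)$. For $n\ge1$, let $j\in\{1,\dots,\ell\}$ be congruent to
$n$ modulo $\ell$, and define the step operator
\[
 \cE_n=u_j\Bigl(\delta+\frac{\lambda_j}{2u_j}\Bigr)\quad(n\text{ odd}),
 \qquad
 \cE_n=u_0u_j\Bigl(\delta+\frac1{2u_0}+\frac{\lambda_j}{2u_j}\Bigr)\quad(n\text{ even}).
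\]
Let $f_n=\cE_n\cdots\cE_1\,1$. Then $C_n=2^nf_n$ for even $n$, and
$C_n=2^nzf_n$ for odd $n$.
\end{lemma}

\begin{proof}
We use the standard device of inserting the largest element; for $D_n$ at
$\lambda=1$ the resulting recurrence is equivalent to Dumont's theorem \cite{Dumont79}.
Say that an arc $i\to\sigma(i)$ is \emph{owned} by $\max(i,\sigma(i))$.
An index is a cycle peak, neutral, or a cycle valley according as it owns two
arcs, one arc, or none.

Each permutation in $\Sym_n$ arises in exactly one way from some
$\sigma\in\Sym_{n-1}$, either by adding $n$ as a fixed point or by inserting $n$
into an arc. The first operation multiplies the weight by $\lambda_jz$.
Under the second, the least elements of the cycles stay the same, $n$ owns
both new arcs and receives the weight $u_j$, and the owner of the old arc loses
one arc. No other index changes type. So either a factor $u_i$ with $i\ge1$ becomes $z$,
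which can happen in two ways for each such factor, or a factor $z$ becomes $1$. Hence
\[
 C_n=\Bigl[\lambda_jz+u_j\Bigl(\frac{\partial}{\partial z}
      +2z\sum_{i=1}^\ell\frac{\partial}{\partial u_i}\Bigr)\Bigr]C_{n-1}.
\]
Let $f$ be a polynomial in $\bu,\blam$. The operator in square brackets sends $f$ to
$z(\lambda_j+2u_j\delta)f$, which is $2z\cE_nf$ when $n$ is odd. It sends $zf$ to
$(\lambda_ju_0+u_j+2u_0u_j\delta)f$, which is $2\cE_nf$ when $n$ is even.
Since $C_0=1$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.explicit}]
(a) Here it is convenient to take $u_i=x_i^2$. With $Y=y_1\cdots y_m$, the
calculation in Lemma~\ref{lem.Dp} reads
\[
 \cD(xf)=Y\,(2u_0\delta+1)f,\qquad
 \cD(Yf)=x\,u_1\cdots u_m\Bigl(2\delta+\sum_{i=1}^m\frac1{u_i}\Bigr)f .
\]
Apart from the prefactors $Y$ and $x$, each operator on the right is twice a step
operator with all weights $\tfrac12$. The corresponding operators in $w$ are
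$2(x^2+w)\frac{d}{dw}+1$ and $2V\frac{d}{dw}+\frac{dV}{dw}$, where
$V=\prod_i(y_i^2+w)$. The first has matrix $L$. The second has entries
$(2n+(k-n+1))V_{k-n+1}=T_{nk}$. By Proposition~\ref{prop.prod},
\[
 \Xhat^{[m+1]}_{2n}=((LT)^n)_{00},\qquad \Xhat^{[m+1]}_{2n+1}=(L(TL)^n)_{00}.
\]
Since the zeroth row of $L$ is $(1,0,0,\dots)$, this proves (a).

(b) Specialize Lemma~\ref{lem.perm} to $\ell=2$, $u_1=x^2$, $u_2=y^2$ and
$\lambda_1=\lambda_2=\lambda$. Then $2\cE_1$ and $2\cE_2$ correspond to
\[
 2(x^2+w)\frac{d}{dw}+\lambda
 \qquad\text{and}\qquad
 2(y^2+w)(z^2+w)\frac{d}{dw}+(y^2+w)+\lambda(z^2+w),
\]
whose matrices are $L'$ and $T'$. We conclude as in (a), the zeroth row of $L'$
being $(\lambda,0,0,\dots)$.
\end{proof}

\section{Proof of Proposition~\ref{prop.TP}}

Fix the size $r\ge1$ of the minors. We shall collect all the $r\times r$ minors on a
given set of rows as the Schur coefficients of one symmetric polynomial, and then
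write that polynomial as a nonnegative combination of characters of
$GL_r(\mathbb{C})$.

In this section partitions have at most $r$ parts. Let
$\Delta=\prod_{i<j}(w_i-w_j)$, so that the Schur polynomials in $w_1,\dots,w_r$
satisfy $\Delta s_\nu=\det(w_j^{\nu_i+r-i})_{i,j=1}^r$. Let $Z=(z_{ij})$ be a
generic $r\times r$ matrix. We identify a symmetric polynomial in $w_1,\dots,w_r$
with the polynomial in the $z_{ij}$ obtained by evaluating it at the eigenvalues
of $Z$. Put $\partial=(\partial/\partial z_{ij})$ and $\Omega=\det\partial$.

We use a polarized form of $\Omega$, as in the $\Omega$-process of classical
invariant theory. Let $Z^{(0)},\dots,Z^{(d)}$ be independent copies of $Z$, with
matrices of derivatives $\partial^{(0)},\dots,\partial^{(d)}$. For nonnegative integers
$\kappa=(\kappa_0,\dots,\kappa_d)$ with sum $r$, and polynomials $F_i(Z)$, define
\begin{equation}\label{eq.polar}
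 \Omega_\kappa(F_0,\dots,F_d)\;=\;[t_0^{\kappa_0}\cdots t_d^{\kappa_d}]\;
 \det\Bigl(\sum_{i=0}^d t_i\partial^{(i)}\Bigr)\prod_{i=0}^dF_i(Z^{(i)})\,
 \bigg|_{Z^{(0)}=\dots=Z^{(d)}=Z}.
\end{equation}
This expression is linear in each $F_i$, and the product rule gives
\begin{equation}\label{eq.leibniz}
 \Omega(F_0\cdots F_d)\;=\;\sum_\kappa\Omega_\kappa(F_0,\dots,F_d).
\end{equation}
Expanding the determinant in \eqref{eq.polar}, first by linearity in the rows and
then by Laplace's rule, we also get
\begin{equation}\label{eq.laplace}
 \Omega_\kappa(F_0,\dots,F_d)\;=\;\sum\pm\prod_{i=0}^d
 \bigl(\det(\partial_{I_iJ_i})F_i\bigr).
\end{equation}
The sum is over pairs of decompositions
$\{1,\dots,r\}=I_0\sqcup\dots\sqcup I_d=J_0\sqcup\dots\sqcup J_d$ with
$|I_i|=|J_i|=\kappa_i$, and the signs depend only on these sets.

\begin{lemma}[Schur positivity of the polarized $\Omega$-process]\label{lem.pos}
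For all partitions $\mu^0,\dots,\mu^d$ and all $\kappa$, the polynomial
$\Omega_\kappa(s_{\mu^0},\dots,s_{\mu^d})$ is a linear combination of Schur
polynomials with nonnegative coefficients.
\end{lemma}

\begin{proof}
Let $U=\mathbb{C}^r$, with orthonormal standard basis $\bb_1,\dots,\bb_r$.
For an operator $H$ on $U^{\otimes N}$, write $\chi_H(Z)=\tr(HZ^{\otimes N})$.
Call $H$ \emph{admissible} if it is Hermitian positive semidefinite and commutes
with $Z^{\otimes N}$ for every complex matrix $Z$. The proof has four steps.

\emph{Step 1: If $H$ is admissible, then $\chi_H$ is a nonnegative combination of
Schur polynomials.}
Each eigenspace of $H$ is a $GL_r(\mathbb{C})$-submodule of $U^{\otimes N}$, so its
character is a sum of Schur polynomials. The function $\chi_H$ is the sum of these
characters weighted by the eigenvalues, which are nonnegative.

\emph{Step 2: Every Schur polynomial is $\chi_H$ for an admissible $H$.}
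Let $|\nu|=N$, and let $h(\nu)$ be the product of the hook lengths of $\nu$.
By Schur--Weyl duality and the hook-length formula \cite[Lectures 4 and 6]{FH},
the irreducible module with character $s_\nu$ occurs $N!/h(\nu)$ times in
$U^{\otimes N}$. The isotypic components for $GL_r(\mathbb{C})$ are also the
isotypic components for the unitary action of $\Sym_N$, so they are mutually
orthogonal. The projection $\Pi_\nu$ onto the $\nu$-component is therefore
admissible, and
\begin{equation}\label{eq.snu}
 s_\nu\;=\;\frac{h(\nu)}{N!}\,\chi_{\Pi_\nu}.
\end{equation}

\emph{Step 3: Contraction with the determinant tensor preserves admissibility.}
Let
\[
 \omega=\sum_{\pi\in\Sym_r}\sgn(\pi)\,\bb_{\pi(1)}\otimes\dots\otimes\bb_{\pi(r)} .
\]
For an $r$-element set $K\subseteq\{1,\dots,N\}$, let
$\iota_K\colon U^{\otimes(N-r)}\to U^{\otimes N}$ insert $\omega$ into the
positions $K$, keeping the other factors in order. We have
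$Z^{\otimes r}\omega=(\det Z)\,\omega$, $\omega^*Z^{\otimes r}=(\det Z)\,\omega^*$
and $\omega^*\omega=r!$. Hence
\begin{equation}\label{eq.iota}
 Z^{\otimes N}\iota_K=(\det Z)\,\iota_KZ^{\otimes(N-r)},\qquad
 \iota_K^*Z^{\otimes N}=(\det Z)\,Z^{\otimes(N-r)}\iota_K^*,\qquad
 \iota_K^*\iota_K=r!\,I .
\end{equation}
Let $H$ be admissible. Then $H_K=\iota_K^*H\iota_K$ is positive semidefinite, and
\[
 (\det Z)\,H_KZ^{\otimes(N-r)}=\iota_K^*HZ^{\otimes N}\iota_K
 =\iota_K^*Z^{\otimes N}H\iota_K=(\det Z)\,Z^{\otimes(N-r)}H_K .
\]
Cancelling $\det Z$ from this polynomial identity shows that $H_K$ is admissible.

\emph{Step 4: $\Omega_\kappa$ is a sum of such contractions.}
Let $H_i$ be an operator on $U^{\otimes N_i}$ for $0\le i\le d$. Put
$H=H_0\otimes\dots\otimes H_d$ and $N=\sum_iN_i$, and let
$B_i\subseteq\{1,\dots,N\}$ be the set of positions on which $H_i$ acts. We claim that
\begin{equation}\label{eq.contract}
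 \Omega_\kappa(\chi_{H_0},\dots,\chi_{H_d})\;=\;
 \sum_{K:\ |K\cap B_i|=\kappa_i\ \text{for all }i}\chi_{H_K}.
\end{equation}
We have $\prod_i\chi_{H_i}(Z^{(i)})=\tr(H\mathbf{Z})$, where
$\mathbf{Z}=\bigotimes_i(Z^{(i)})^{\otimes N_i}$. The determinant in
\eqref{eq.polar} equals
\[
 \sum_{\sigma\in\Sym_r}\sgn(\sigma)\prod_{j=1}^r\theta_{j,\sigma(j)},
 \qquad\text{where}\quad
 \theta_{jk}=\sum_{i=0}^dt_i\frac{\partial}{\partial z^{(i)}_{jk}} .
\]
The derivation $\theta_{jk}$ sends a tensor factor $Z^{(i)}$ to the constant matrix
$t_i\bb_j\bb_k^*$. So in a nonzero term of the product rule, the $r$ derivations
act on $r$ distinct factors of $\mathbf{Z}$, in positions $K=\{q_1<\dots<q_r\}$, say.
Let $\pi(j)$ be the first index of the derivation that acts at $q_j$.
Summing over $\pi$ and $\sigma$, we find in the positions $K$ the operator
\[
 \prod_it_i^{|K\cap B_i|}\sum_{\pi,\sigma\in\Sym_r}\sgn(\sigma)
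 \bigotimes_{j=1}^r\bb_{\pi(j)}\bb_{\sigma\pi(j)}^*
 \;=\;\prod_it_i^{|K\cap B_i|}\;\omega\omega^* ,
\]
because $\sgn(\sigma)=\sgn(\pi)\sgn(\sigma\pi)$. After all the $Z^{(i)}$ are set
equal to $Z$, the derivative of $\mathbf{Z}$ is therefore
$\sum_K\prod_it_i^{|K\cap B_i|}\,\iota_KZ^{\otimes(N-r)}\iota_K^*$.
Multiplying by $H$ and taking the trace proves \eqref{eq.contract}.

To finish, use Step~2 to choose admissible $H_i$ with $\chi_{H_i}=s_{\mu^i}$.
Their tensor product is admissible, so Steps~3 and~1 apply to every term of
\eqref{eq.contract}.
\end{proof}

The next formula is classical, being a form of the Capelli identity
(see \cite{HU}). We include a proof because it follows quickly from
\eqref{eq.contract}.

\begin{lemma}\label{lem.radial}
Every symmetric polynomial $F$ satisfies
$\displaystyle\Omega F=\Delta^{-1}\frac{\partial^r}{\partial w_1\cdots\partial w_r}(\Delta F)$.
\end{lemma}

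\begin{proof}
By linearity we may take $F=s_\nu$. Let $N=|\nu|$ and
$\nu^-=(\nu_1-1,\dots,\nu_r-1)$. Differentiating $\det(w_j^{\nu_i+r-i})$ shows that
the right side is $0$ if $\nu_r=0$, and is $\prod_i(\nu_i+r-i)\,s_{\nu^-}$ otherwise.

If $N<r$, both sides vanish. Let $N\ge r$. By \eqref{eq.iota}, the map $\iota_K$ sends
the $\rho$-component of $U^{\otimes(N-r)}$ into the
$(\rho_1+1,\dots,\rho_r+1)$-component of $U^{\otimes N}$. Thus
$\iota_K^*\Pi_\nu\iota_K$ is $0$ if $\nu_r=0$, and is $r!\,\Pi_{\nu^-}$ otherwise.
Apply \eqref{eq.contract} with $d=0$. In the first case $\Omega s_\nu=0$.
In the second, \eqref{eq.snu} gives
\[
 \Omega s_\nu=\frac{h(\nu)}{N!}\binom Nr r!\,\frac{(N-r)!}{h(\nu^-)}\,s_{\nu^-}
 =\frac{h(\nu)}{h(\nu^-)}\,s_{\nu^-}.
\]
The last ratio is the product of the hook lengths in the first column of $\nu$,
namely $\prod_i(\nu_i+r-i)$.
\end{proof}

We also need the all-minors Cayley identity \cite[Theorem~2.1]{CSS}.
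It says that, for a positive integer $\gamma$ and sets
$I,J\subseteq\{1,\dots,r\}$ of size $k$,
\begin{equation}\label{eq.cayley}
 \det(\partial_{IJ})(\det Z)^\gamma=\gamma(\gamma+1)\cdots(\gamma+k-1)\,
 (\det Z)^{\gamma-1}\,\epsilon(I,J)\det Z_{I^cJ^c},
\end{equation}
where $\epsilon(I,J)=(-1)^{\sum_{i\in I}i+\sum_{j\in J}j}$.
Compare \eqref{eq.cayley} with its own case $\gamma=1$, and replace $Z$ by
$vI_r+aZ$, where $I_r$ is the identity matrix. The chain rule contributes the same
factor $a^k$ in both cases. So $g=\det(vI_r+aZ)$ satisfies
\begin{equation}\label{eq.cayley2}
 \det(\partial_{IJ})\,g^\gamma\;=\;\binom{\gamma+k-1}{k}\,g^{\gamma-1}\,
 \det(\partial_{IJ})\,g .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.TP}]
Every $r$-element set of nonnegative integers has the form
$\{\mu_i+r-i:1\le i\le r\}$ for a unique partition $\mu$. Reversing the order of
both the rows and the columns does not change a determinant. So the $r\times r$
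minors of $P$ are the polynomials
$P_{\mu\nu}=\det(p_{\mu_i+r-i,\,\nu_j+r-j})_{i,j=1}^r$.

Let $\cA_j$ denote $\cA$ acting in the variable $w_j$. By the Cauchy--Binet formula,
\begin{equation}\label{eq.minors}
 \cA_1\cdots\cA_r(\Delta s_\mu)
 =\det\Bigl(\sum_kp_{\mu_i+r-i,\,k}\,w_j^k\Bigr)_{i,j=1}^r
 =\Delta\sum_\nu P_{\mu\nu}\,s_\nu .
\end{equation}
For $1\le i\le d$, put
\begin{equation}\label{eq.g}
 g_i=\prod_{j=1}^r(v_i+a_iw_j)=\det(v_iI_r+a_iZ)
 =\sum_{k=0}^rv_i^{r-k}a_i^k\,s_{(1^k)} .
\end{equation}

Suppose first that the $\gamma_i$ are positive integers. Then
$\cA f=VG^{-1}\frac{d}{dw}(Gf)$, where $G=\prod_i(v_i+a_iw)^{\gamma_i}$.
Using this in each variable $w_j$, we obtain from \eqref{eq.minors} and
Lemma~\ref{lem.radial} that
\[
 \sum_\nu P_{\mu\nu}\,s_\nu
 =\Bigl(\prod_{i=1}^dg_i^{1-\gamma_i}\Bigr)\,
  \Omega\bigl(s_\mu\,g_1^{\gamma_1}\cdots g_d^{\gamma_d}\bigr).
\]
Expand the right side by \eqref{eq.leibniz} and \eqref{eq.laplace}, and apply
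\eqref{eq.cayley2} to each $g_i^{\gamma_i}$. The factors $g_i^{\gamma_i-1}$ cancel
the prefactor. The binomial coefficients depend only on $\kappa$, and not on the
sets $I_i,J_i$, so we can reassemble the sum \eqref{eq.laplace}. The result is
\begin{equation}\label{eq.main}
 \sum_\nu P_{\mu\nu}\,s_\nu\;=\;
 \sum_{\kappa_0+\dots+\kappa_d=r}\;\prod_{i=1}^d\binom{\gamma_i+\kappa_i-1}{\kappa_i}\;
 \Omega_\kappa(s_\mu,g_1,\dots,g_d).
\end{equation}
Both sides are polynomials in $\gamma_1,\dots,\gamma_d$. They agree at all positive
integers, so \eqref{eq.main} also holds when the $\gamma_i$ are indeterminates.

Each binomial coefficient in \eqref{eq.main} equals
$\gamma_i(\gamma_i+1)\cdots(\gamma_i+\kappa_i-1)/\kappa_i!$, and so has nonnegative
coefficients as a polynomial in $\gamma_i$. By \eqref{eq.g}, multilinearity and
Lemma~\ref{lem.pos}, the coefficient of $s_\nu$ in
$\Omega_\kappa(s_\mu,g_1,\dots,g_d)$ has nonnegative coefficients as a polynomial
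in the $v_i$ and $a_i$. Since the $s_\nu$ are linearly independent, every minor
$P_{\mu\nu}$ has nonnegative coefficients.
\end{proof}

\section{Proof of Theorems~\ref{thm.schett}--\ref{thm.cycles} and \ref{thm.master}
and Corollary~\ref{cor.sym}}

We use repeatedly that products of coefficientwise totally positive matrices are
again coefficientwise totally positive. This is the Cauchy--Binet formula; all the sums
involved below are finite.

\begin{proof}[Proof of Theorem~\ref{thm.master}]
The matrices $P_n$ of the operators $\cE_n$ are banded, and they are coefficientwise
totally positive by Proposition~\ref{prop.TP}. The same is therefore true of
\[
 A=P_1\cdots P_\ell,\qquad B=P_1\cdots P_s,\qquad C=P_{s+1}\cdots P_{s+\ell}.
\]
Proposition~\ref{prop.prod} and periodicity give $f_{\ell(i+j)+s}=(A^iBC^j)_{00}$.
In other words,
\begin{equation}\label{eq.hankel}
 \bigl(f_{\ell(i+j)+s}\bigr)_{i,j\ge0}\;=\;\cO(A)\;B\;\cO(C^{\mathrm T})^{\mathrm T}.
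\end{equation}
The two outer factors are coefficientwise totally positive by
\cite[Theorem~9.4]{PSZ}. Hence so is the product.
\end{proof}

Theorem~\ref{thm.cycles} now follows from Lemma~\ref{lem.perm}: since $\ell$ is even,
$C_{\ell n+s}$ equals $2^{\ell n+s}f_{\ell n+s}$ times a factor, $1$ or $z$, that does
not depend on $n$.

\begin{proof}[Proof of Theorems~\ref{thm.schett} and \ref{thm.higher}]
It suffices to prove Theorem~\ref{thm.higher}.

(a)$\implies$(b). Let $\beta(n)_i$ be the least nonnegative residue of
$\alpha_i-n$ modulo $p_i$. Then $\beta(0)=\alpha$ and $\beta(n+\ell)=\beta(n)$.
Iterating Lemma~\ref{lem.Dp} gives $\cD_\bp^n\bx^\alpha=c_n\bx^{\beta(n)}f_n$.
Here $f_n$ comes from a sequence of step operators of period $\ell$, and the
positive constants $c_n$ satisfy $c_{\ell n+s}=c_\ell^nc_s$.
Apply Theorem~\ref{thm.master} and substitute $u_i=x_i^{p_i}/p_i$.

(b)$\implies$(c). The polynomial in (c) is a $2\times2$ Hankel minor for $s=0$.

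(c)$\implies$(a). Suppose that $\alpha_i\ge p_i$ for some $i$. The $i$th summand
of $\cD_\bp$ lowers the exponent of $x_i$ by $1$, and each other summand raises it
by $p_i-1$. No cancellation occurs in $\cD_\bp^n\bx^\alpha$.

First let $\alpha_i\ge\ell$, and write $b^{\underline n}=b(b-1)\cdots(b-n+1)$.
The power $x_i^{2\alpha_i-2\ell}$ can arise in either term of (c) only by using the
$i$th summand at every step. Its coefficient is a monomial in the other variables times
\[
 \alpha_i^{\underline{2\ell}}-\bigl(\alpha_i^{\underline{\ell}}\bigr)^2
 =\alpha_i^{\underline{\ell}}\,
  \bigl[(\alpha_i-\ell)^{\underline{\ell}}-\alpha_i^{\underline{\ell}}\bigr]<0 .
\]

Now let $p_i\le\alpha_i<\ell$, and let $b<\alpha_i$ be the least nonnegative
residue of $\alpha_i$ modulo $p_i$. Starting from $\bx^\alpha$, apply the $i$th summand
whenever the exponent of $x_i$ is positive, and some other summand when it is zero.
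The latter step gives a nonzero result, because it follows an application of the $i$th
summand, which makes all the other exponents positive. From step $\alpha_i$ onward the
exponent of $x_i$ stays below $p_i$, so after $\ell$ steps it equals $b$.
Hence $(\cD_\bp^\ell\bx^\alpha)^2$ contains a monomial of degree $2b$ in $x_i$.
On the other hand, all exponents of $x_i$ in $\cD_\bp^{2\ell}\bx^\alpha$ are congruent
to $b$ modulo $p_i$. So $\bx^\alpha\cdot\cD_\bp^{2\ell}\bx^\alpha$ is divisible by
$x_i^{\alpha_i+b}$, and $\alpha_i+b>2b$. Thus (c) fails in both cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.sym}]
Any one monomial involves only finitely many $a_i$, so we may assume that
$a_i=0$ for $i>d$. Then $\Ttil$ is twice the matrix \eqref{eq.P} with $v_i=1$ and
$\gamma_i=\tfrac12$. By Proposition~\ref{prop.TP}, both $\Ttil$ and $L$ are
coefficientwise totally positive, and hence so are their products. The matrix $Q$ is
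obtained from $\Ttil^{\mathrm T}$ by scaling rows and columns by positive numbers.
This proves (a). For (b), the Hankel matrix equals
$\cO(A)\,\cO(A^{\mathrm T})^{\mathrm T}$ with $A=L\Ttil$ or $A=\Ttil L$, and we
conclude as after \eqref{eq.hankel}.
\end{proof}

\section{Remarks}

1) Corollary~\ref{cor.sym} says that the Hankel minors are monomial-positive
symmetric functions of $\ba$. They need not be Schur-positive. Indeed, for $x=0$
and two variables $a_1,a_2$,
\[
 \Xtil_2\Xtil_6-\Xtil_4^2=36\,a_1a_2\,(3a_1^2+2a_1a_2+3a_2^2)
 =108\,s_{31}(\ba)-36\,s_{22}(\ba).
\]
(The Schur positivity in Lemma~\ref{lem.pos} refers to the auxiliary variables $w_j$.)
Nor can the two subsequences in Theorem~\ref{thm.schett} be merged, since
$X_0^{[m+1]}X_2^{[m+1]}-(X_1^{[m+1]})^2$ contains the term $-(y_1\cdots y_m)^2$.

\medskip
2) Replace $\cA$ by $\varepsilon V\frac{d}{dw}+W$. An $r\times r$ minor is then
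homogeneous of degree $r$ in $\varepsilon,\gamma_1,\dots,\gamma_d$, so
Proposition~\ref{prop.TP} holds coefficientwise in $\varepsilon$ as well.
Take $V=w\prod_i(1+a_iw)$, with weight $\xi$ on the factor $w$ and weight $\gamma$
on each of the others. We find that the matrix
\[
 \Bigl(\bigl[\varepsilon n+\gamma(k-n)+\xi\bigr]\,e_{k-n}(\ba)\Bigr)_{n,k\ge0}
\]
is coefficientwise totally positive in $\varepsilon,\gamma,\xi,\ba$.
For $\varepsilon=0$ and $\gamma=1$, it is the Toeplitz matrix of the sequence
$((j+\xi)e_j(\ba))_{j\ge0}$. This is a coefficientwise form of Laguerre's theorem
that $w\frac{d}{dw}+\xi$, with $\xi\ge0$, preserves the property of having only real
nonpositive zeros. Strengthenings of classical theorems in this spirit have been
proposed by Naqvi and Sokal \cite{NS}.

\medskip
3) Take $\varepsilon=0$, $a_i=\gamma_i=1$ and $d\ge2$. The minor on the rows
$0,\dots,r-1$ and the columns $d-2,\dots,d+r-3$ is then $d^{\,r+1}$ times the
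homogeneous part of degree $r$ of
\[
 \Bigl(\sum_{i=1}^d\prod_{j\ne i}(1-v_j)\Bigr)^{-1}.
\]
So Proposition~\ref{prop.TP} contains the nonnegativity of the Taylor coefficients
of this function, which is due to Szeg\H{o} \cite{Szego}. Our proof expresses the
coefficients of the minors through traces of positive semidefinite operators.
We do not have a combinatorial interpretation for them.

\end{document}
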